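\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bq}{\mathbf q}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Corners involving the Omega function]
{Corner configurations involving the Omega function, without structure theory}
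\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\Omega(n)$ for the length of the prime factorization of $n$. We show
that a set $A\subset\N^{k+1}$ of positive upper Banach density contains a
configuration
\[
a,\ a+de_1,\ \ldots,\ a+de_k,\ a+\Omega(d)e_{k+1}.
\]
This follows from an $L^2$-decoupling theorem for the averages
\[
\frac1N\sum_{n=1}^N T_1^nf_1\cdots T_k^nf_k\,S^{\Omega(n)}g .
\]
Guo, Xiao and Zhang obtained both results for $k=2$ using pleasant extensions
and nilsystems. Our proof is short, works for all $k$, and uses no structure
theorem.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
For $n=p_1\cdots p_r$ with all $p_i$ prime, put $\Omega(n)=r$. The ergodic
theory of this function starts from a theorem of Bergelson and Richter
\cite{BR}: the points $S^{\Omega(n)}x$ are equidistributed whenever $S$ is
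uniquely ergodic. Averages that mix such iterates with additive ones were
studied by Charamaras \cite{Cha} and Xiao \cite{Xiao}. For averages with
several multiplicative actions, see Charamaras, Koutsogiannis and Tsinas
\cite{CKT}.

We write $d^*$ for upper Banach density and $e_1,e_2,\ldots$ for the standard
basis vectors. The first combinatorial consequence of the mixed theory was the
following.

\begin{theorem}[Charamaras, {\cite[Corollary 1.37]{Cha}}]
Every $A\subset\N$ with $d^*(A)>0$ contains a triple $a,\ a+d,\ a+\Omega(d)$
with $d\in\N$.
\end{theorem}

Xiao found higher-dimensional versions for certain families of polynomials.
These families do not include corners, and he asked about that case.

\begin{question}[Xiao, {\cite[Question 7.1]{Xiao}}]\label{q:xiao}
Let $k\ge2$. Does every $A\subset\N^{k+1}$ with $d^*(A)>0$ contain points
$a,\ a+de_1,\ldots,a+de_k,\ a+\Omega(d)e_{k+1}$ with $d\in\N$?
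\end{question}

Guo, Xiao and Zhang \cite{GXZ} settled $k=2$ by means of the next theorem,
in which $\cI(S)$ is the $\sigma$-algebra of $S$-invariant sets.

\begin{theorem}[Guo--Xiao--Zhang, {\cite[Theorem 1.5]{GXZ}}]\label{thm:gxz}
If $T_1,T_2,S$ are commuting automorphisms of a standard probability space
$(X,\mathcal X,\mu)$ and $f_1,f_2,g\in L^\infty(\mu)$, then
\[
\frac1N\sum_{n=1}^NT_1^nf_1\,T_2^nf_2\,
S^{\Omega(n)}\bigl(g-\E(g\mid\cI(S))\bigr)\longrightarrow0
\quad\text{in }L^2(\mu).
\]
\end{theorem}

Their proof identifies characteristic factors. It relies on Austin's pleasant
extensions, the Jamneshan--Machado structure theorem, the uniform
Wiener--Wintner estimate of Eisner and Zorin-Kranich, and the nilsequence
theorem of Bergelson and Richter. As they explain, it is confined to two
transformations $T_j$. A closely related earlier result is that of
Frantzikinakis and Host \cite{FH1}, where the weight is a scalar multiplicative
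function such as $z^{\Omega(n)}$. It rests on the inverse theorem for the
Gowers norms.

\subsection{Main results}
We give a proof that needs none of these tools and that answers
Question~\ref{q:xiao} for every $k$.

\begin{theorem}\label{thm:corners}
Let $k\ge1$ and let $A\subset\N^{k+1}$ satisfy $d^*(A)>0$. Then for some $a$
and some $d\in\N$, all of $a,\ a+de_1,\ldots,a+de_k,\ a+\Omega(d)e_{k+1}$ lie
in $A$.
\end{theorem}
\begin{proof}
Take $u_j=e_j$ in Corollary~\ref{cor:directions} below.
\end{proof}

The ergodic statement behind it contains Theorem~\ref{thm:gxz}. An
\emph{automorphism} is an invertible measure-preserving transformation.

\begin{theorem}\label{thm:main}
Let $T_1,\ldots,T_k$ be commuting automorphisms of a probability space
$(X,\mathcal X,\mu)$. Let $S$ be any automorphism of this space, not
necessarily commuting with them. Then for every $g\in L^\infty(\mu)$,
\[
\lim_{N\to\infty}\ \sup_{\|f_1\|_\infty,\ldots,\|f_k\|_\infty\le1}
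\Bigl\|\frac1N\sum_{n=1}^NT_1^nf_1\cdots T_k^nf_k\,
S^{\Omega(n)}\bigl(g-\E(g\mid\cI(S))\bigr)\Bigr\|_{2}=0 .
\]
\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:reduction} and~\ref{prop:rigidity}.
\end{proof}

Apart from textbook facts, the proof quotes one result: $z^{\Omega(n)}$ has
mean zero on arithmetic progressions (Theorem~\ref{thm:BR}). This form of the
prime number theorem cannot be avoided, because it is the case of
Theorem~\ref{thm:gxz} in which $T_1$ has finite order, $T_2$ is trivial and
$S$ is a rotation.

The directions in Theorem~\ref{thm:corners} can be arbitrary.

\begin{corollary}\label{cor:directions}
Let $u_1,\ldots,u_{k+1}\in\Z^\ell$ and let $A\subset\Z^\ell$ satisfy
$d^*(A)>0$. Then
\[
d^*\Bigl(A\cap\bigcap_{j=1}^k(A-du_j)\cap(A-\Omega(d)u_{k+1})\Bigr)>0
\]
for a set of $d\in\N$ of positive lower density.
\end{corollary}

\subsection{A brief outline of the proof of Theorem~\ref{thm:main}}
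Let $g$ be orthogonal to $\cI(S)$, and suppose that $w(n)=S^{\Omega(n)}g$
correlates with a sequence $f_0\,T_1^nf_1\cdots T_k^nf_k$.

\smallskip\noindent\emph{Best approximation.}
Let $u$ be a nearly best approximation to $w$ by convex combinations of such
sequences. Since $w(pn)=Sw(n)$, the sequence $u(pn)$ is a nearly best
approximation to $Sw$ for most primes $p$. Best approximations in a convex set
are unique. So for many $p$ the sequences $u(pn)$ are all close to a single
sequence $v(n)$, which correlates with $Sw$. It remains to prove a rigidity
statement with no primes in it: such a $v$ is nearly periodic on long
intervals. This contradicts Theorem~\ref{thm:BR}.

\smallskip\noindent\emph{Weak mixing.}
The relation $v(n)=u(pn)$ gives $v(n+t/p)=u(pn+t)$. As a function of $p$, the
right side has the same form as $u$, so it is removed by the Cauchy--Schwarz
inequality. A non-periodic frequency $\alpha$ of $v$ would put the phase
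$e^{2\pi i\alpha t/p}$ on the left side. That phase cannot be removed, since
no iterated difference of $1/p$ vanishes. Hence the system generated by $v$ is
weakly mixing relative to its periodic part.

\smallskip\noindent\emph{Isotropy factors.}
Each $p$ also expresses $v$ through functions that are invariant in certain
directions, and these directions move with $p$. Weak mixing and the pigeonhole
principle then force $v$ to be periodic.

\smallskip
Several of these ideas are borrowed. Dilation by primes goes back to Daboussi
and K\'atai \cite{Kat}, and it is also the starting point of \cite{BR,GXZ}.
The use of a convex hull of structured functions is in the spirit of Gowers
\cite{Gow}. The argument with $1/p$ adapts Jenvey's proof that strongly
stationary systems have no non-trivial eigenvalues \cite{Jen,Fra}. The last
step combines Furstenberg's argument for weakly mixing extensions \cite{Fur}
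with the symmetry of Host's seminorms \cite{Host}. It is a simple relative of
the concatenation theorems of Tao and Ziegler \cite{TZ}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and proves some short lemmas.
Section~\ref{sec:corners} deduces Corollary~\ref{cor:directions}.
Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to the rigidity
statement, and Section~\ref{sec:rigidity} proves that statement.
Section~\ref{sec:further} gives a by-product and mentions what is not covered.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sequences, dilations, and cubes}
Fix $(X,\mathcal X,\mu)$ and $T_1,\ldots,T_k$. Put $T_0=\mathrm{id}$, and
$T^c=T_1^{c_1}\cdots T_k^{c_k}$ for $c\in\Z^k$. Functions are real-valued
unless we say otherwise. We write $[N]=\{1,\ldots,N\}$, and $\E_{x\in A}$ for
the average over a finite set $A$.

A \emph{sequence} is a bounded map $F:\Z\to L^\infty(\mu)$. We set
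\[
\langle F,F'\rangle_N=\E_{n\in[N]}\int F(n)F'(n)\,d\mu,\qquad
\|F\|_N^2=\langle F,F\rangle_N,
\]
and define the shift $(\sigma^hF)(n)=F(n+h)$ and the dilation
$(D_pF)(n)=F(pn)$. A sequence is \emph{elementary of slope $m\in\N$} if it has
the form
\[
a(n)=\prod_{j=0}^kT_j^{mn}f_j,\qquad |f_j|\le1 .
\]
Let $\cC_B$ be the convex hull of the elementary sequences of slope at most
$B$. Its members are bounded by $1$, and $D_p\cC_B\subset\cC_{pB}$.

A \emph{$d$-cube with base $p_0\in\N$} is a set
$\{p_0+\sum_{i\in I}b_i: I\subset[d]\}$, where the \emph{generators}
$b_1,\ldots,b_d$ are distinct positive integers.

\subsection{Arithmetic lemmas}
The next theorem is \cite[Corollary 1.16]{BR}, applied to the rotation by $z$
on the closed group generated by $z$.

\begin{theorem}\label{thm:BR}
Let $z\ne1$ be a complex number of modulus $1$, and let $Q\in\N$, $r\in\Z$.
Then $\sum_{n\le x,\ n\equiv r\,(Q)}z^{\Omega(n)}=o(x)$ as $x\to\infty$.
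\end{theorem}

If $\E(g\mid\cI(S))=0$, the spectral measure of $g$ has no atom at $1$. So the
spectral theorem and dominated convergence give
\begin{equation}\label{eq:AP}
\Bigl\|\sum_{n\le x,\ n\equiv r\,(Q)}S^{\Omega(n)}g\Bigr\|_2=o(x).
\end{equation}

The first lemma is the dual form of the Tur\'an--Kubilius inequality.

\begin{lemma}\label{lem:TK}
If $P!$ divides $N$ and $b:[N]\to\mathbb R$, then
\[
\sum_{p\le P\text{ prime}}\frac1p
\bigl|\E_{n\in[N/p]}b(pn)-\E_{n\in[N]}b(n)\bigr|^2\le\E_{n\in[N]}b(n)^2 .
\]
\end{lemma}
\begin{proof}
The functions $p\one_{p\mid n}-1$ are orthogonal on $[N]$ and have mean square
$p-1$. Apply Bessel's inequality.
\end{proof}

The second is a form of Szemer\'edi's cube lemma; compare \cite{BEF}.

\begin{lemma}\label{lem:cube}
Given $d\in\N$ and $0<\eps<1$, there is $C(d,\eps)$ such that every finite
$A\subset\N$ with $\sum_{a\in A}1/a>C(d,\eps)$ contains a $d$-cube $\Pi$ with
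$\max\Pi\le(1+\eps)\min\Pi$.
\end{lemma}
\begin{proof}
Let $x\ge1$ and $A_0=A\cap[x,(1+\eps)x)$. Suppose that $A_{i-1}\subset A_0$
has $n\ge4d$ elements, where $i\le d$. Its $\binom n2$ positive differences
lie in $[1,x]$, and each value occurs at most $n$ times. So for some positive
$b_i\notin\{b_1,\ldots,b_{i-1}\}$, the set $A_i=A_{i-1}\cap(A_{i-1}-b_i)$ has
at least $(\binom n2-(d-1)n)/x\ge n^2/(4x)$ elements.

If $|A_0|\ge4x(d/x)^{2^{-d}}$, this step can be repeated $d$ times. Any point
of $A_d$ is then the base of a $d$-cube in $A_0$. Otherwise
$\sum_{a\in A_0}1/a\le4(d/x)^{2^{-d}}$, and this bound is summable over
$x=(1+\eps)^j$, $j\ge0$.
\end{proof}

\subsection{The box inequality and invariant means}
Let $W,W_1,\ldots,W_r$ be functions on a product $A_1\times\cdots\times A_r$
of finite sets. Suppose that $|W_i|\le1$ and that $W_i$ does not depend on the
$i$-th variable. One application of Cauchy--Schwarz for each variable gives
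the usual box inequality
\begin{equation}\label{eq:box}
\bigl|\E_{\bq}\,W(\bq)W_1(\bq)\cdots W_r(\bq)\bigr|^{2^r}
\le\E_{\bq^0,\bq^1}\prod_{\omega\in\{0,1\}^r}W(\bq^\omega),
\qquad \bq^\omega=(q_1^{\omega_1},\ldots,q_r^{\omega_r}).
\end{equation}

Let $G$ be a vector space over a field $\K$. The group $G\rtimes\K^\times$ is
solvable, hence amenable. So there is a mean $\M$ on the bounded functions on
$G$ that is invariant under translations and under non-zero dilations. Let $U$
be a unitary representation of $G$, and let $P$ be the orthogonal projection
onto its fixed vectors. Then
\begin{equation}\label{eq:MET}
\M_s\langle U_s\xi,\xi'\rangle=\langle P\xi,\xi'\rangle .
\end{equation}
Indeed, this holds when $\xi$ is fixed and when $\xi=\zeta-U_h\zeta$, and such
vectors span a dense subspace.

\begin{lemma}\label{lem:lines}
Let $\Psi$ be a positive definite function on $G^\kappa$ with $\Psi(0)\le1$
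and $\M_s\Psi(s,0,\ldots,0)=0$. Let $x_1,\ldots,x_\kappa\in\K$ be distinct,
and let $A\subset\K\setminus\{-x_1,\ldots,-x_\kappa\}$ be finite. Then
\[
\sum_{q\in A}\M_t\Psi\Bigl(\frac t{q+x_1},\ldots,\frac t{q+x_\kappa}\Bigr)
\le\kappa .
\]
\end{lemma}
\begin{proof}
Write $\Psi(\mathbf s)=\langle U_{\mathbf s}\xi,\xi\rangle$ with $U$ a unitary
representation of $G^\kappa$ and $\|\xi\|\le1$. By \eqref{eq:MET} and the
hypothesis, $\xi$ is orthogonal to the vectors fixed by $G^\kappa$. Let $P_q$
project onto the vectors fixed by the subgroup
$L_q=\{(t/(q+x_i))_{i\le\kappa}:t\in G\}$. By \eqref{eq:MET}, the sum equals
$\sum_q\|P_q\xi\|^2$.

For distinct $q_1,\ldots,q_\kappa$, the Cauchy matrix $(1/(q_j+x_i))_{i,j}$ is
invertible. So any $\kappa$ of the $L_q$ generate $G^\kappa$. The projections
$P_q$ commute, so $\xi$ is an orthogonal sum of joint eigenvectors. Each
non-zero summand is fixed by fewer than $\kappa$ of the $P_q$, and the bound
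follows.
\end{proof}

\section{Proving Corollary~\ref{cor:directions} assuming
Theorem~\ref{thm:main}}\label{sec:corners}

The deduction is the same as in \cite[Section 3]{GXZ}. It uses two classical
theorems.

\begin{theorem}[Furstenberg's correspondence principle, \cite{Fur}]
\label{thm:corr}
If $A\subset\Z^\ell$ and $d^*(A)>0$, there are a measure-preserving action
$(U^y)_{y\in\Z^\ell}$ on a probability space and a set $E$ with $\mu(E)>0$,
such that $d^*(\bigcap_{y\in I}(A-y))\ge\mu(\bigcap_{y\in I}U^{-y}E)$ for all
finite non-empty $I\subset\Z^\ell$.
\end{theorem}

\begin{theorem}[Furstenberg--Katznelson, \cite{FK}]\label{thm:FK}
For commuting automorphisms $T_1,\ldots,T_k$ and $\mu(E')>0$, one has
$\liminf_N\E_{n\in[N]}\,\mu(E'\cap\bigcap_{j=1}^kT_j^{-n}E')>0$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:directions}]
Take $U$ and $E$ from Theorem~\ref{thm:corr}, and put $T_j=U^{u_j}$ and
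$S=U^{u_{k+1}}$. The function $\psi=\E(\one_E\mid\cI(S))$ is positive almost
everywhere on $E$. So $E'=E\cap\{\psi\ge c\}$ has positive measure for some
$c>0$. By Theorem~\ref{thm:main},
\begin{align*}
\E_{n\in[N]}\,\mu\Bigl(E\cap\bigcap_{j=1}^kT_j^{-n}E\cap S^{-\Omega(n)}E\Bigr)
&=\E_{n\in[N]}\int\psi\,\one_E\prod_{j=1}^kT_j^n\one_E\,d\mu+o(1)\\
&\ge c\,\E_{n\in[N]}\,\mu\Bigl(E'\cap\bigcap_{j=1}^kT_j^{-n}E'\Bigr)+o(1).
\end{align*}
By Theorem~\ref{thm:FK}, the terms on the left are positive for a set of $n$
of positive lower density. Now apply Theorem~\ref{thm:corr}.
\end{proof}

\section{Reduction of Theorem~\ref{thm:main}: best approximations}
\label{sec:reduction}

The rigidity statement from the outline is the following.

\begin{itemize}
\item[\textbf{(R)}] \emph{Given $\delta>0$, every sufficiently large $d$ has
this property. Let $B\ge2$ and $N\ge1$ be integers, and put $Q=(B^d)!$. Let
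$u\in\cC_B$, let $\Pi\subset[B]$ be a $d$-cube with base $p_0$, and put
$v=D_{p_0}u$. If}
\[
\|D_pu-v\|_N\le1/d\qquad\text{\emph{for all }}p\in\Pi,
\]
\emph{then $\|\sigma^hv-v\|_N\le\delta$ for every multiple $h$ of $Q$ with
$|h|\le N/Q$.}
\end{itemize}

\begin{proposition}\label{prop:reduction}
Statement \textup{(R)} implies Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
By linearity we may assume that all functions are real, that $|g|\le1$, and
that $\E(g\mid\cI(S))=0$. For $l\ge0$ and $n\ge1$, put
$w_l(n)=S^{l+\Omega(n)}g$. Then $D_pw_l=w_{l+1}$ for every prime $p$. Define
\[
J_N(l,u)=2\langle w_l,u\rangle_N-\|u\|_N^2,\qquad
\eta=\sup_{K}\ \limsup_{N\to\infty}\ \sup_{l\ge0,\ u\in\cC_K}J_N(l,u).
\]
Since $J_N(l,u)=\|w_l\|_N^2-\|w_l-u\|_N^2$ and $0\in\cC_K$, we have
$0\le\eta\le1$.

\smallskip\noindent\emph{Step 1: It suffices to show that $\eta=0$.}
Let $\phi$ be the $N$-th average in Theorem~\ref{thm:main}, and let
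$\rho=\|\phi\|_2^2$. The sequence $a(n)=\rho\phi\prod_{j=1}^kT_j^nf_j$ is
elementary of slope $1$. It satisfies $\langle w_0,a\rangle_N=\rho^2$ and
$\|a\|_N^2\le\rho^2$. Thus $\|\phi\|_2^4\le J_N(0,a)$, so $\eta=0$ implies the
theorem.

\smallskip
Suppose that $\eta>0$. Put $\delta=\eta/6$, take $d\ge1/\delta$ large enough
for (R), and put $\eps=1/(40d^2)$. Choose $K$ for which the upper limit in the
definition of $\eta$ exceeds $\eta-\eps$. Choose $P$ with
$\sum_{p\le P}1/p>C(d,\eps)+9/\eps^2$, the sum being over primes. Put $B=KP$
and $Q=(B^d)!$. These parameters now stay fixed.

\smallskip\noindent\emph{Step 2: Many dilates nearly coincide.}
There are arbitrarily large $N$ for which some $l\ge0$ and $u\in\cC_K$ satisfy
$J_N(l,u)>\eta-\eps$. We may take $N$ divisible by $P!$, since a bounded
change in $N$ changes $J_N$ by $O(1/N)$.

Let $b(n)=\int(2w_l(n)u(n)-u(n)^2)\,d\mu$, so that $|b|\le3$. For this
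function, Lemma~\ref{lem:TK} reads
\[
\sum_{p\le P}\frac1p\bigl|J_{N/p}(l+1,D_pu)-J_N(l,u)\bigr|^2\le9 .
\]
Hence the primes $p\le P$ with $J_{N/p}(l+1,D_pu)>\eta-2\eps$ have reciprocal
sum greater than $C(d,\eps)$. By Lemma~\ref{lem:cube}, they contain a $d$-cube
$\Pi$ with base $p_0$ and $\max\Pi\le(1+\eps)p_0$.

Put $M=N/p_0$ and $v=D_{p_0}u$. For $p\in\Pi$ we have
$(1-\eps)M\le N/p\le M$. So replacing $N/p$ by $M$ costs at most $6\eps$, and
\begin{equation}\label{eq:near}
J_M(l+1,D_pu)>\eta-8\eps\qquad(p\in\Pi).
\end{equation}
On the other hand $M\ge N/P$, so for large $N$ we have
$J_M(l+1,\cdot)\le\eta+2\eps$ on $\cC_B$. The midpoint of $D_pu$ and $v$ lies
in $\cC_B$. The parallelogram law gives
\[
\tfrac14\|D_pu-v\|_M^2
=J_M\Bigl(l+1,\frac{D_pu+v}2\Bigr)-\frac{J_M(l+1,D_pu)+J_M(l+1,v)}2\le10\eps .
\]
That is, $\|D_pu-v\|_M\le1/d$ for all $p\in\Pi$.

\smallskip\noindent\emph{Step 3: Contradiction.}
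Write $w=w_{l+1}$ and $H=Q\Z\cap[1,M/Q]$. Note that $2/Q\le1/d\le\delta$. For
$h\in H$, statement (R) at scale $M$ gives
\[
\langle w,v\rangle_M\le\langle\sigma^hw,\sigma^hv\rangle_M+2/Q
\le\langle\sigma^hw,v\rangle_M+2\delta .
\]
Average over $h\in H$. For $n\in[M]$, the sum $\sum_{h\in H}w(n+h)$ is
$S^{l+1}$ applied to a difference of two sums of the form \eqref{eq:AP} with
$x\le2M$. Also $|H|=\lfloor M/Q^2\rfloor$. So
$\|\E_{h\in H}w(n+h)\|_2=o(1)$ as $N\to\infty$, uniformly in $n$ and $l$.
Therefore $\langle w,v\rangle_M\le2\delta+o(1)$. But \eqref{eq:near} with
$p=p_0$ gives $2\langle w,v\rangle_M>\eta-8\eps\ge5\delta$. This is a
contradiction for large $N$.
\end{proof}

\section{Rigidity under dilations}\label{sec:rigidity}

We prove (R) by contradiction. Suppose that it fails for some $\delta>0$ and
infinitely many $d$. For each such $d$ fix a counterexample. It consists of
$B_d$, $N_d$, $u_d$, a cube with base $p_{0,d}$ and generators
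$b_{1,d},\ldots,b_{d,d}$, and a shift $h_d$ that violates the conclusion. We
pass to a limit in which the approximate identities become exact.

\subsection{The limit system}
Fix a non-principal ultrafilter $\mathcal U$ on these $d$. Dropping the index
$d$, we regard $B,N,p_0,b_1,b_2,\ldots$ and $h_*=(h_d)$ as elements of the
ultrapower ${}^*\Z$. Put
\begin{align*}
\cO&=\{r\in{}^*\Z:\ |r|\le B^C\text{ for some }C\in\N\},\\
G&=\{h\in{}^*\Z:\ r\mid h\text{ and }|rh|\le N
\text{ for all non-zero }r\in\cO\}.
\end{align*}
Then $\cO$ is an integral domain containing $\Z$. The set $G$ is closed under
addition, and under multiplication and division by non-zero elements of $\cO$.
So $G$ is a vector space over the fraction field $\K$ of $\cO$. Fix a mean
$\M$ on $G$ as in Section~\ref{sec:prelim}. Every non-zero $r\in\cO$ divides
$((B_d^d)!)_d$, so $h_*\in G$.

A \emph{family} is a uniformly bounded collection $F=(F_d)$ of sequences. All
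operations on families are performed for each $d$ separately. The
complex-valued families form a commutative $C^*$-algebra, with the state
$F\mapsto\lim_{\mathcal U}\langle F_d,1\rangle_{N_d}$. By the Gelfand and
Riesz theorems, we may view families as the continuous functions on a compact
space $Y$, and the state as integration against a probability measure $\nu$.
From now on integrals and norms refer to $\nu$, and $\sigma$-algebras are
taken modulo null sets.

Two kinds of operations preserve the state, and so define automorphisms of
$(Y,\nu)$:
\begin{itemize}
\item the shifts $\sigma^h$ with $h\in G$, because $h_d/N_d\to0$ along
$\mathcal U$;
\item the \emph{fibre maps} $F_d(n)\mapsto T^{c_d(n)}F_d(n)$, for arbitrary
functions $c_d:\Z\to\Z^k$.
\end{itemize}
Fibre maps commute with one another. Those in which $c_d$ is constant also
commute with shifts. Thus $\sigma^hT^c$, for $(h,c)\in G\times G^k$, is an
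action of an abelian group. We call a $\sigma$-algebra a \emph{factor} if this
action preserves it.

Let $\cI$ be the factor of sets that are invariant under all $\sigma^h$,
$h\in G$. Let $\cV$ be the factor generated by the family $v=D_{p_0}u$. Since
$\|\sigma^{h_*}v-v\|_2\ge\delta$, we have
\begin{equation}\label{eq:notinv}
\cV\not\subset\cI .
\end{equation}
Let $\Pi\subset\cO$ be the set of all $p_0+\sum_{i\in I}b_i$ with $I\subset\N$
finite. The hypothesis of (R) now says that $D_pu=v$ in $L^2(\nu)$ for all
$p\in\Pi$.

Call a family $a$ \emph{elementary} if each $a_d$ is elementary of slope at
most $B_d$. Its slope is then a positive element of $\cO$.

\begin{lemma}\label{lem:hull}
Let $\Pi_0\subset\Pi$ be finite. In $L^2(\nu)^{\Pi_0}$, the constant tuple
$(v)_{p\in\Pi_0}$ lies in the closed convex hull of the tuples
$(D_pa)_{p\in\Pi_0}$ with $a$ elementary.
\end{lemma}
\begin{proof}
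Suppose not. Families are dense in $L^2(\nu)$, so the Hahn--Banach theorem
gives families $\Phi_p$ with
$\sum_p\int\Phi_p\,D_pu>\sup_a\sum_p\int\Phi_p\,D_pa$. But each $u_d$ is a
convex combination of elementary sequences. One of them, $a_d$, makes the
corresponding sum at level $d$ at least as large as $u_d$ does. The family
$(a_d)$ gives a contradiction.
\end{proof}

\subsection{Relative weak mixing}

\begin{lemma}\label{lem:wm}
Let $F\in L^\infty(\cV)$ satisfy $\E(F\mid\cI)=0$, and put
$\gamma_s=\E(F\cdot\sigma^sF\mid\cI)$ for $s\in G$. Then
$\M_s\|\gamma_s\|_2^2=0$.
\end{lemma}

\begin{proof}
Assume that $|F|\le1$. The linear functional
\[
\Lambda(V)=\M_s\int\gamma_s\,F\,\sigma^sV
\]
is bounded on $L^2(\nu)$, and $\Lambda(F)=\M_s\|\gamma_s\|_2^2$. The products
$V=\prod_{e=1}^{\ell}\sigma^{h_e}T^{c_e}v$ span a dense subspace of
$L^2(\cV)$. So it suffices to show that $\Lambda(V)=0$ for such a product. Put
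$r=(k+1)\ell+1$ and $\kappa=2^r$.

\smallskip\noindent\emph{Step 1: Substituting $s=t/p$.}
Let $L\in\N$. Put
\[
A_0=p_0+\{b_1,\ldots,b_L\},\qquad
A_i=\{b_{iL+1},\ldots,b_{iL+L}\}\quad(1\le i\le r).
\]
Each of these sets has $L$ elements, and $\Pi_0=A_0+\cdots+A_r\subset\Pi$.
Below, $q_0$ ranges over $A_0$, the tuple $\bq=(q_1,\ldots,q_r)$ ranges over
$A_1\times\cdots\times A_r$, and $p=q_0+q_1+\cdots+q_r$. Since $\M$ is
dilation invariant,
\[
\Lambda(V)=\E_{q_0}\M_t\,\E_{\bq}\int\gamma_{t/p}\,F\,\sigma^{t/p}V .
\]
Apply Lemma~\ref{lem:hull} to each of the $\ell$ factors of $V$. Multiplication
is $L^2$-continuous on functions bounded by $1$. So $|\Lambda(V)|$ is at most
the supremum of $|\Lambda'|$, where
\[
\Lambda'=\E_{q_0}\M_t\,\E_{\bq}\int\gamma_{t/p}\,F\,\sigma^{t/p}V_p,
\qquad V_p=\prod_{e=1}^{\ell}\sigma^{h_e}T^{c_e}D_pa_e,
\]
and $a_1,\ldots,a_\ell$ range over the elementary families. Fix such families.

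If $a(n)=\prod_jT_j^{mn}f_j$, then
\[
\bigl(\sigma^{t/p}\sigma^hT^cD_pa\bigr)(n)=T^ca(pn+ph+t)
=\prod_{j=0}^kT_j^{\,pm(n+h)}\bigl(T_j^{mt}T^cf_j\bigr).
\]
Here $p$ appears only as a factor in the exponents. Consequently
\[
F\,\sigma^{t/p}V_p=\prod_{i=1}^rR_i^{\,p}\phi_{i,t},
\]
where the functions $\phi_{i,t}$ are bounded by $1$ and do not depend on $p$,
and the fibre maps $R_i$ depend on neither $p$ nor $t$. For $i<r$, the map
$R_i^{\,p}$ has the form $\Phi(n)\mapsto T_j^{\,pm(n+h)}\Phi(n)$. For $i=r$ we
take $R_r=\mathrm{id}$ and $\phi_{r,t}=F$.

\smallskip\noindent\emph{Step 2: Cauchy--Schwarz.}
Apply the automorphism $R_{\bq}=R_1^{-q_1}\cdots R_r^{-q_r}$ under the
integral in $\Lambda'$. The function $R_{\bq}R_i^{\,p}\phi_{i,t}$ does not
depend on $q_i$. Use \eqref{eq:box} at each point of $Y$, and then Jensen's
inequality. This gives
\begin{equation}\label{eq:afterCS}
|\Lambda'|^{\kappa}\le\E_{\bq^0,\bq^1}\,\E_{q_0}\M_t\,
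\Psi\Bigl(\Bigl(\frac t{q_0+x_\omega}\Bigr)_{\omega\in\{0,1\}^r}\Bigr).
\end{equation}
Here $x_\omega=q_1^{\omega_1}+\cdots+q_r^{\omega_r}$, and the function $\Psi$
on $G^\kappa$, which depends only on $\bq^0$ and $\bq^1$, is
\[
\Psi\bigl((s_\omega)_\omega\bigr)
=\int\prod_{\omega\in\{0,1\}^r}R_{\bq^\omega}\gamma_{s_\omega}.
\]

\smallskip\noindent\emph{Step 3: Applying Lemma~\ref{lem:lines}.}
Clearly $|\Psi|\le1$. For finitely many $s_a\in G$, the matrix with entries
$\gamma_{s_a-s_b}=\E(\sigma^{s_a}F\cdot\sigma^{s_b}F\mid\cI)$ is positive
semidefinite almost everywhere. This property survives composition with an
automorphism, entrywise products (by Schur's theorem) and integration. So
$\Psi$ is positive definite.

There is a bounded function $\Theta$, independent of $s$, such that
\[
\Psi(s,0,\ldots,0)=\int\gamma_s\,\Theta
=\int\sigma^sF\cdot F\,\E(\Theta\mid\cI).
\]
The mean of this over $s$ is zero, by \eqref{eq:MET} and $\E(F\mid\cI)=0$.

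If the $x_\omega$ are distinct, Lemma~\ref{lem:lines} shows that the average
over $q_0$ and $t$ in \eqref{eq:afterCS} is at most $\kappa/L$. For
$\omega\ne\omega'$, the equality $x_\omega=x_{\omega'}$ determines one
coordinate of $(\bq^0,\bq^1)$ from the others. So the $x_\omega$ are distinct
for all but a proportion $\kappa^2/L$ of the pairs $(\bq^0,\bq^1)$. Hence
$|\Lambda(V)|^\kappa\le(\kappa+\kappa^2)/L$. Let $L\to\infty$.
\end{proof}

\subsection{Removing the isotropy factors}
A \emph{direction} is a pair $\theta=(j,m)$, where $0\le j\le k$ and $m\in\cO$
is positive. For $s\in G$ put $\tau_\theta^s=\sigma^sT_j^{-ms}$. Let
$\cI_\theta$ be the factor of sets that are invariant under all
$\tau_\theta^s$. We use three facts.
\begin{enumerate}
\item[(a)] A family of the form $n\mapsto T_j^{mn}f$ is
$\cI_{(j,m)}$-measurable.
\item[(b)] $\cI_{(0,m)}=\cI$. If $m\ne m'$, then
$\cI_{(j,m)}\cap\cI_{(j,m')}\subset\cI$. Indeed,
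$\tau_{(j,m)}^{m's}\tau_{(j,m')}^{-ms}=\sigma^{(m'-m)s}$ and $(m'-m)G=G$.
\item[(c)] If $\cW$ is a factor, then $\E(\cdot\mid\cI_\theta)$ maps
$L^2(\cW)$ into itself. This follows from \eqref{eq:MET}.
\end{enumerate}

\begin{lemma}\label{lem:indep}
Let $\cW\subset\cV$ be a factor, and let $\theta_1,\ldots,\theta_r$ be
directions with $\cW\cap\cI_{\theta_i}\subset\cI$ for all $i$. If
$F\in L^\infty(\cW)$ and $\E(F\mid\cI)=0$, then
$\int F\phi_1\cdots\phi_r=0$ for all $\phi_i\in L^\infty(\cI_{\theta_i})$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Assume that all
functions are bounded by $1$, and write $\tau=\tau_{\theta_r}$. By
\eqref{eq:MET},
\[
\Bigl|\int F\phi_1\cdots\phi_r\Bigr|^2
\le\|\E(F\phi_1\cdots\phi_{r-1}\mid\cI_{\theta_r})\|_2^2
=\M_s\int(F\cdot\tau^sF)\prod_{i<r}(\phi_i\cdot\tau^s\phi_i).
\]
By (c) and the induction hypothesis, $F\cdot\tau^sF$ may be replaced in the
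last integral by $\E(F\cdot\tau^sF\mid\cI)$. So it suffices to show that
\[
\beta:=\M_s\|\E(F\cdot\tau^sF\mid\cI)\|_2^2=0 .
\]
For any $h_1,\ldots,h_L\in G$, expanding the square and using \eqref{eq:MET}
gives
\[
\beta\le\M_s\bigl\|\E_{a\in[L]}\sigma^{h_a}(F\cdot\tau^sF)\bigr\|_2^2
=\E_{a,b\in[L]}
\|\E(F\cdot\sigma^{h_a-h_b}F\mid\cI_{\theta_r})\|_2^2 .
\]
The conditional expectations on the right are $\cW$-measurable by (c), hence
$\cI$-measurable by hypothesis. So their norms are at most
$\|\gamma_{h_a-h_b}\|_2$, in the notation of Lemma~\ref{lem:wm}. Now take the
mean in each of $h_1,\ldots,h_L$ in turn. By Lemma~\ref{lem:wm}, the terms
with $a\ne b$ vanish. Thus $\beta\le1/L$ for every $L$.
\end{proof}

\begin{proposition}\label{prop:rigidity}
Statement \textup{(R)} holds.
\end{proposition}

\begin{proof}
We keep the assumption that it fails. Consider the sets $\Sigma$ of directions
for which
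\[
\cW=\cV\cap\bigcap_{\theta\in\Sigma}\cI_\theta\not\subset\cI .
\]
The empty set is one of them, by \eqref{eq:notinv}. By (b), each of them has
at most $k$ elements. Fix a maximal one. Then $\cW\cap\cI_\theta\subset\cI$
for every $\theta\notin\Sigma$. Put
$\cB=\bigvee_{\theta\notin\Sigma}\cI_\theta$.

We claim that $v$ is $\cB$-measurable. If $a$ is elementary of slope $m$, then
$D_pa$ has slope $mp$. By (a), it is $\cB$-measurable for all but at most $k$
values of $p\in\Pi$. So for finite $\Pi_0\subset\Pi$, the function
$\E_{p\in\Pi_0}D_pa$ is within $k/|\Pi_0|$ of $L^2(\cB)$. By
Lemma~\ref{lem:hull}, the same is true of $v$. Since $\Pi$ is infinite, the
claim follows. As $\cB$ is a factor, we get $\cW\subset\cV\subset\cB$.

Since $\cW\not\subset\cI$, fact (c) provides a non-zero $F\in L^\infty(\cW)$
with $\E(F\mid\cI)=0$. By Lemma~\ref{lem:indep}, $F$ is orthogonal to every
finite product of bounded functions measurable with respect to factors
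$\cI_\theta$ with $\theta\notin\Sigma$. These products span a dense subspace
of $L^2(\cB)$, and $F\in L^2(\cB)$. Hence $F=0$, a contradiction.
\end{proof}

\section{Further discussions and directions}\label{sec:further}

\subsection{Uniformity of the Liouville function}
Let $\lambda_N$ be the function on $\Z/N\Z$ that equals $(-1)^{\Omega(n)}$ at
$n\in[N]$. The following fact is due to Green, Tao and Ziegler \cite{GT,GTZ};
see also \cite{FH2}. Those proofs use the inverse theorem for the Gowers
norms. The uniformity in $f_1,\ldots,f_k$ in Theorem~\ref{thm:main} gives a
proof without it.

\begin{corollary}
For every $k\ge1$, $\|\lambda_N\|_{U^k(\Z/N\Z)}\to0$ as $N\to\infty$.
\end{corollary}
\begin{proof}
Let $X=\{\pm1\}\times\prod_{N\ge1}(\Z/N\Z)^k$ with Haar measure. Let $g$ be
the first coordinate, let $S$ change its sign, and let $T_j$ add $e_j$ in
every other factor. For $h$ in the $N$-th factor, put
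$f_j(h)=\prod_\omega\lambda_N(\omega\cdot h)$. The product is over those
$\omega\in\{0,1\}^k$ whose first non-zero entry is in position $j$. Then
\[
\|\lambda_N\|_{U^k}^{2^k}
=\int g\cdot\E_{n\in[N]}T_1^nf_1\cdots T_k^nf_k\,S^{\Omega(n)}g\,d\mu,
\]
which tends to $0$ by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Further directions}
The passage to a limit in Section~\ref{sec:rigidity} gives no explicit rate of
convergence. The directions $\theta$ also depend on the iterates $T_j^n$ being
linear. So we do not address the polynomial and Hardy field questions in
\cite[Section 8]{GXZ}, or the general conjecture on mixed averages in
\cite{CKT}.

\end{document}
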